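\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}


\title[Singularities and nonhyperbolic manifolds]{A short proof that singularities and \\ nonhyperbolic manifolds do not coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Sim\'anyi's theorem that, for hard balls on the flat $\nu$-torus ($\nu\ge2$), a past singularity manifold cannot locally coincide with a manifold of non-sufficient forward orbit segments. This theorem was the last step in the proof of the Boltzmann--Sinai Ergodic Hypothesis. For each collision in turn we construct a vector field that crosses the singularity and preserves the dimension of the neutral space. The argument is the same in all dimensions and for all masses.
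\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The purpose of this paper is to prove the non-coincidence theorem of Sim\'anyi \cite{Sim(2013)} directly from the law of reflection.

The Boltzmann--Sinai Ergodic Hypothesis \cite{Sin(1963)} says that $N\ge2$ elastic balls on $\mathbb{T}^\nu=\BR^\nu/\mathbb{Z}^\nu$ form an ergodic system once the trivial integrals are fixed, provided that the interior of the configuration space is connected. The case of two balls is due to Sinai \cite{Sin(1970)} and to Sinai and Chernov \cite{S-Ch(1987)}, whose Theorem on Local Ergodicity underlies the later work. Kr\'amli, Sim\'anyi and Sz\'asz treated three balls \cite{K-S-Sz(1991)} and, for $\nu\ge3$, four balls \cite{K-S-Sz(1992)}. Sim\'anyi then covered the range $N\le\nu$ \cite{Sim(1992)-I}, \cite{Sim(1992)-II}.

For arbitrary $N$ and $\nu$, complete hyperbolicity was obtained for typical masses and radius by Sim\'anyi and Sz\'asz \cite{S-Sz(1999)}, and for all parameters by Sim\'anyi \cite{Sim(2002)}. He went on to prove ergodicity for typical parameters \cite{Sim(2003)}, \cite{Sim(2004)}, and in \cite{Sim(2009)} he reduced the general case to the Chernov--Sinai Ansatz.

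\begin{rem}
Let $\mathcal{SR}_0^+$ be the set of singular reflections, i.e.\ tangential or multiple collisions, taken with their outgoing velocities. The Ansatz requires that the points of $\mathcal{SR}_0^+$ with a non-sufficient forward orbit form a null set in $\mathcal{SR}_0^+$.
\end{rem}

The non-coincidence theorem supplies the Ansatz. The only published proof known to us is the one in \cite{Sim(2013)}; see also the survey \cite{Sim(2015)} and, for an earlier form of the statement, Main Lemma 4.1 of the preprint \cite{Sim(2008)}. That proof uses the Connecting Path Formula, Key Lemma 3.19 of \cite{Sim(2002)}, and a variant of the latter, to express non-sufficiency as a linear condition at a critical collision. The condition is then excluded by analytically continuing a family of lines tangent to an ellipse, with separate arguments for $\nu=2$ and $\nu\ge3$.

None of these steps is needed here. We show, by induction on $k$, that the dimension of the neutral space of the first $k$ collisions is constant near a typical point of the singularity. To pass from $k$ to $k+1$ we have to cross the singularity without changing the next dimension. If some translation that is neutral for the first $k$ collisions crosses it, we use that translation. If none does, we can turn the initial velocity while keeping the velocity after the $k$-th collision fixed. This deformation preserves the next dimension because it carries parallel beams to parallel beams, and it crosses the singularity because the scatterers are convex.

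Several ingredients come from earlier work. Lemma \ref{standard} collects known facts, which we reprove; see \cite{S-Ch(1987)}, \cite{K-S-Sz(1990)}, Proposition 3.7 of \cite{Sim(2002)}, and, for the monotone form $\ip{\delta q}{\delta v}$, \cite{L-W(1995)}. Testing exceptional manifolds by neutral perturbations is a method of \cite{K-S-Sz(1991)}, \cite{Sim(2003)} and \cite{Sim(2013)}. Lemma \ref{beams} was suggested by \S3 of \cite{S-Sz(2000)} and of \cite{Sim(2002)}, in particular by Key Lemma 3.19, where the neutral space appears as the normal space to the set of attainable final velocities. What we believe to be new is the second deformation above and the induction of \S\ref{finishing}.

\section{Formulation of the Theorem and Three Lemmas}\label{main-section}

Consider $N\ge2$ balls of radius $r$ and arbitrary masses $m_i>0$ on $\mathbb{T}^\nu$, $\nu\ge2$. Let
\[
\cZ=\Big\{q\in(\BR^\nu)^N\,\Big|\;\sum m_iq_i=0\Big\},\qquad
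\ip{q}{q'}=\sum m_i\,q_i\cdot q_i',
\]
and $d=\dim\cZ=\nu(N-1)$. After the usual reductions the flow $S^t$ acts on a phase space $\mathbf{M}$ of dimension $2d-1$. Its lift to $\cZ$ is the unit speed billiard outside the countably many cylinders $\{|q_i-q_j-b|<2r\}$, $i<j$, $b\in\mathbb{Z}^\nu$. Such a cylinder has the form
\[
C=\{q\in\cZ\mid \|P(q-c)\|<\rho\},
\]
where $A=\{q\in\cZ\mid q_i=q_j\}$ is its \emph{generator space}, $P$ is the orthogonal projection onto $A^\perp$, and $\rho$ depends only on the pair $(i,j)$. The outer unit normal at $p\in\partial C$ is $P(p-c)/\rho$. The spaces $A^\perp$ of different pairs meet only in $0$, so a normal determines the pair, and together with $p$ it determines $Pc$. Hence
\begin{equation}\label{normals}
\text{if $C\ne C'$, their outer normals differ at each point of $\partial C\cap\partial C'$.}
\end{equation}

Fix an open ball $U_0\subset\mathbf{M}\setminus\partial\mathbf{M}$ and a time $T>0$ such that

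\medskip

(a) no orbit starting in $U_0$ has a collision at time $T$;

\medskip

(b) $S^T$ is smooth on $U_0$: the segments $S^{[0,T]}x$, $x\in U_0$, are non-singular, with a common sequence of $n$ collisions at times $0<t_1<\dots<t_n<T$.

\medskip

The \emph{neutral space} of $S^{[0,T]}x$, $x=(q,v)$, consists of the vectors $w\in\cZ$ for which the velocity of $S^T(q+sw,v)$ is independent of $s$ for small $|s|$. It contains $v$, and the segment is \emph{sufficient} if this space is one-dimensional. Put
\begin{align*}
J&=\{x\in U_0\mid S^{[0,T]}x\text{ is not sufficient}\},\\
K&=\{x\in U_0\mid\text{the last reflection of $x$ before time $0$ is singular}\}.
\end{align*}

\begin{thm}\label{main}
If $J\ne U_0$, then $J\cap K$ has zero $(2d-2)$-dimensional Hausdorff measure. In particular, if $J$ and $K$ are codimension-one submanifolds of $U_0$, then they do not coincide, even locally.
\end{thm}

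The second assertion is the Theorem of \cite{Sim(2013)}. We prove three lemmas in this section and combine them in the next one.

Lift $U_0$ to $\cZ\times S^{d-1}$. The $k$-th collision then takes place on a fixed cylinder $C_k$, with data $A_k$, $P_k$, $\rho_k$. Let $p_k$ be the point of collision, $u_k$ the outer unit normal there, $g_k$ the orthogonal reflection across $u_k^\perp$, and $V_k$ the outgoing velocity. Set $G_k=g_k\circ\dots\circ g_1$, and $p_0=q$, $V_0=v$, $t_0=0$, $G_0=\mathrm{Id}$. All these are analytic functions of $x\in U_0$, and
\begin{equation}\label{motion}
p_k-p_{k-1}=(t_k-t_{k-1})V_{k-1},\qquad V_k-V_{k-1}=\lambda_ku_k,\quad\lambda_k>0.
\end{equation}
We write $\delta f$ for the derivative of a function $f$ along a tangent vector $(\delta q,\delta v)$, $\delta v\perp v$, and $D_q$, $D_v$ for the partial derivatives.

Define subspaces $\cN_k=\cN_k(x)$ of $\cZ$, $0\le k\le n$, by
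\begin{equation}\label{recursion}
\cN_0=\cZ,\qquad \cN_{k+1}=\{w\in\cN_k\mid G_kw\in A_{k+1}+\BR V_k\}.
\end{equation}
The index counts collisions; the vectors are always taken at time zero. Since $g_j$ fixes $A_j$ pointwise,
\begin{equation}\label{transport}
G_{j-1}w=a+\alpha V_{j-1},\ \ a\in A_j
\quad\Longrightarrow\quad G_jw=a+\alpha V_j.
\end{equation}

\begin{lm}\label{standard}
Let $x=(q,v)\in U_0$ and $0\le k\le n$.
\begin{enumerate}
\item[(i)] If $w\in\cN_k(x)$, then $g_1,\dots,g_k$ are constant along the segment $(q+sw,v)$, $|s|$ small. Hence so are $V_k$, $\cN_k$ and, if $k<n$, also $\cN_{k+1}$.
\item[(ii)] If $\delta V_k=0$, then $\ip{\delta q}{\delta v}\le0$.
\item[(iii)] $\ker D_qV_k=\cN_k$.
\item[(iv)] $\im D_qV_k=(G_k\cN_k)^\perp$, and $D_vV_k$ maps $\cN_k^\perp$ into this space.
\end{enumerate}
\end{lm}

By (i) and (iii), $\cN_n(x)$ is the neutral space of $S^{[0,T]}x$.

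\begin{proof}
(i) Suppose that the line of flight preceding the $j$-th collision ($j\le k$) is translated by $sG_{j-1}w$, as is the case for $j=1$. Write $G_{j-1}w=a+\alpha V_{j-1}$ with $a\in A_j$. The same line is obtained by translating by $sa$, and this translation preserves $C_j$. So $g_j$ is unchanged, and the outgoing line is translated by $sa$ or, equivalently by (\ref{transport}), by $sG_jw$. The claim follows by induction on $j$.

(ii) Differentiate (\ref{motion}), and use $\delta V_{j-1}\perp V_{j-1}$, $\delta p_j\perp u_j$ and $\delta u_j=P_j\delta p_j/\rho_j$. This gives
\begin{align*}
\ip{\delta p_j-\delta p_{j-1}}{\delta V_{j-1}}&=(t_j-t_{j-1})\|\delta V_{j-1}\|^2,\\
\ip{\delta p_j}{\delta V_j-\delta V_{j-1}}&=(\lambda_j/\rho_j)\|P_j\delta p_j\|^2.
\end{align*}
Adding these equations for $j=1,\dots,k$, we get, when $\delta V_k=0$,
\begin{equation}\label{convexity}
-\ip{\delta q}{\delta v}=\sum_{j=1}^k\Big[(t_j-t_{j-1})\|\delta V_{j-1}\|^2+\frac{\lambda_j}{\rho_j}\|P_j\delta p_j\|^2\Big]\ge0.
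\end{equation}

(iii) By (i), $\cN_k\subset\ker D_qV_k$. Conversely, let $(\delta q,\delta v)=(w,0)$ and $\delta V_k=0$. Then (\ref{convexity}) forces $\delta V_j=0$ and $\delta p_j\in A_j$ for $1\le j\le k$. The first equation of (\ref{motion}) now gives
\[
\delta p_{j-1}-\delta t_{j-1}V_{j-1}=\delta p_j-\delta t_jV_{j-1}.
\]
By induction on $j$, using (\ref{transport}), this vector equals $G_{j-1}w$. It lies in $A_j+\BR V_{j-1}$, so $w\in\cN_k$.

(iv) Let $w\in\cN_k$ and $j\le k$, take $a$ as in (\ref{transport}), and let $(\delta q,\delta v)$ be arbitrary. The velocities are unit vectors and $V_j-V_{j-1}\perp A_j$ identically, so
\[
\ip{G_jw}{\delta V_j}=\ip{a}{\delta V_j}=\ip{a}{\delta V_{j-1}}=\ip{G_{j-1}w}{\delta V_{j-1}}.
\]
Thus $\ip{G_kw}{\delta V_k}=\ip{w}{\delta v}$, and $\delta V_k\perp G_k\cN_k$ whenever $\delta v\perp\cN_k$. In particular $\im D_qV_k\subset(G_k\cN_k)^\perp$, and the two dimensions agree by (iii).
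\end{proof}

The next observation lets us change the initial velocity without changing the dimension of the next neutral space.

\begin{lm}\label{beams}
Let $k<n$, and let $X=(\xi(q,v),\,Y(v))$ be a smooth vector field on an open subset of $U_0$, whose second component depends on $v$ alone. If $dV_k(X)=0$, then $\dim\cN_{k+1}$ is constant on the integral curves of $X$.
\end{lm}

\begin{proof}
Let $\phi^s$ be the local flow of $X$. Since $Y$ does not depend on $q$, the derivative of $\phi^s$ maps the space $\{\delta v=0\}$ onto itself. Since $V_k\circ\phi^s=V_k$, it follows that $\im D_qV_k$ is the same at $x$ and at $\phi^sx$. By Lemma \ref{standard}(iv), $G_k\cN_k$ is constant on integral curves. So is $V_k$, and therefore so is
\[
G_k\cN_{k+1}=G_k\cN_k\cap(A_{k+1}+\BR V_k).\qedhere
\]
\end{proof}

We turn to the singularities. For a cylinder $C$ and a point $x=(q,v)$ with $v\notin A$, the equation $q+tv\in\partial C$ has the roots $t=\mu\pm\sqrt\Delta$, where
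\begin{equation}\label{roots}
\mu=-\frac{\ip{P(q-c)}{v}}{\|Pv\|^2},\qquad
\Delta=\frac{\rho^2-\dist(q-c,\,A+\BR v)^2}{\|Pv\|^2}.
\end{equation}
Primes will refer to a second cylinder $C'\ne C$.

\begin{df}\label{sheets}
A \emph{singular sheet} is a subset $H$ of $U_0$ of one of the following two types. (It is understood that $v\notin A$ and, in Case A, $v\notin A'$.) With each sheet we associate a subspace $A_H$.

\smallskip
\emph{Case A (double collision).}
\[
H=\big\{\Delta>0,\ \Delta'>0,\ \mu+\sqrt{\Delta}=\mu'+\sqrt{\Delta'}<0\big\},\qquad A_H=A\cap A'.
\]

\emph{Case B (tangency).}
\[
H=\{\Delta=0,\ \mu<0\},\qquad A_H=A.
\]
In both cases $\tau=\mu+\sqrt\Delta<0$ denotes the time of the singularity.
\end{df}

There are countably many sheets, and they cover $K$. Indeed, at the singular reflection of $x\in K$ the line $q+\BR v$ is either tangent to a cylinder or leaves at least two cylinders transversally. The vector $v$ is not in the generator space of any of these, because $q$ is not on their boundaries.

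\begin{lm}\label{geometry}
Every singular sheet $H$ is an analytic hypersurface with the following properties.
\begin{enumerate}
\item[(i)] For every $x=(q,v)\in H$ there is a nonzero vector $z\perp A_H+\BR v$ such that
\[
\cT_xH=\{(\delta q,\delta v)\mid\ip{z}{\delta q+\tau\,\delta v}=0\}.
\]
\item[(ii)] There is an open, dense subset $H^\circ$ of $H$ such that, if $(q,v)\in H^\circ$ and $(q+sw,v)\in H$ for all small $|s|$, then $w\in A_H+\BR v$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $u$ (and $u'$) be the outer unit normal of $C$ (and $C'$) at $p=q+\tau v$. By (\ref{roots}), along a line $(q+sw,v)$ the function $\mu$ is affine in $s$, and $\Delta$ is a polynomial of degree at most two, in which $s^2$ has the coefficient $-\dist(w,A+\BR v)^2/\|Pv\|^2$. Therefore
\begin{equation}\label{nonnegative}
\Delta(q+sw,v)\ge0\ \text{ for all }s\in\BR\quad\Longrightarrow\quad w\in A+\BR v.
\end{equation}

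In Case B the sheet is locally given by $\min_t\|P(q+tv-c)\|=\rho$. The differential of the left side is $\ip{u}{\delta q+\tau\delta v}$, so (i) holds with $z=u$. In (ii) the polynomial $\Delta$ vanishes identically, so (\ref{nonnegative}) applies, with $H^\circ=H$.

In Case A the exit time from $C$ has the differential $-\ip{u}{\delta q+\tau\delta v}/\ip{u}{v}$, and similarly for $C'$. So (i) holds with
\[
z=\frac{u}{\ip{u}{v}}-\frac{u'}{\ip{u'}{v}}.
\]
Here $z\ne0$ by (\ref{normals}), as both denominators are positive.

Put $H^\circ=\{x\in H\mid\mu\ne\mu'\}$. If this open set were not dense, then near some $(q,v)\in H$ every point of $H$ would define a line that enters $C$ and $C'$ at the same point. Apply this to the points $(p-\tau\tilde v,\tilde v)\in H$, with $p$ and $\tau$ fixed and $\tilde v$ close to $v$. Their entry points fill an open piece of $\partial C$, which thus lies in $\partial C'$. On this piece the two outer normals agree up to sign. The signs agree too, since the lines enter both cylinders. This contradicts (\ref{normals}).

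Finally, take a segment as in (ii). On it $\ell=\mu'-\mu$ is a nonzero affine function of $s$, and $\sqrt\Delta-\ell=\sqrt{\Delta'}$. Squaring twice gives
\[
4\ell^2\Delta=(\Delta+\ell^2-\Delta')^2.
\]
This polynomial identity holds for all real $s$, so $\Delta\ge0$ on $\BR$. By (\ref{nonnegative}) and symmetry, $w=a+\alpha v=a'+\alpha'v$ with $a\in A$, $a'\in A'$. The two exit times along the segment are then $\tau-\alpha s$ and $\tau-\alpha's$. They are equal, so $\alpha=\alpha'$ and $a=a'\in A_H$.
\end{proof}

\section{Completing the proof of the Theorem}\label{finishing}

\begin{prp}\label{constant}
Let $H$ be a singular sheet. Every open set $U\subset U_0$ meeting $H$ has an open subset that meets $H$ and on which $\dim\cN_n$ is constant.
\end{prp}

\begin{proof}
To \emph{shrink} $U$ will mean to replace it by an open subset that still meets $H$. First shrink $U$ so that $H\cap U\subset H^\circ$ and $v\notin A_H$ on $U$.

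Whenever $\dim\cN_k$ is constant on $U$, the orthogonal projection $\pi_k(x)$ onto $\cN_k(x)=\ker D_qV_k(x)$ is smooth in $x$. Every $w\in\cZ$ then defines a smooth vector field
\[
X_{k,w}(x)=(\pi_k(x)w,\,0)
\]
on $U$. By Lemma \ref{standard}(i) this field is constant along the segment $(q+s\pi_k(x)w,\,v)$. Hence its integral curves are these straight segments, and $v$ and (if $k<n$) $\cN_{k+1}$ are constant on them.

We prove by induction on $k=0,\dots,n$ that $U$ can be shrunk so that $\dim\cN_k$ is constant on $U$ and one of the following holds:
\begin{enumerate}
\item[$(\mathrm{I}_k)$] $(w,0)\notin\cT_xH$ for some $x\in H\cap U$ and some $w\in\cN_k(x)$;
\item[$(\mathrm{II}_k)$] $\cN_k(q,v)\subset A_H+\BR v$ for all $(q,v)\in U$.
\end{enumerate}
Note that $(\mathrm{II}_k)$ concerns all of $U$, not only $H\cap U$. Since $\cN_0=\cZ$, Lemma \ref{geometry}(i) gives $(\mathrm{I}_0)$, with $w=z$. Assume the claim for some $k<n$.

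\medskip

\emph{Step 1. There is a smooth vector field $X$ on $U$ that is transversal to $H$ at some point and on whose integral curves $\dim\cN_{k+1}$ is constant.}

If $(\mathrm{I}_k)$ holds, take $X=X_{k,w}$.

Otherwise $(\mathrm{II}_k)$ holds. Fix $x_0\in H\cap U$, with its $z$ and $\tau$ from Lemma \ref{geometry}(i). Let $Y(v)$ be the orthogonal projection of the fixed vector $z$ onto $(A_H+\BR v)^\perp$. It is smooth because $v\notin A_H$, and it is orthogonal to $\cN_k(q,v)$ throughout $U$ by $(\mathrm{II}_k)$. By Lemma \ref{standard}(iii)--(iv), the equation
\[
D_qV_k\,\xi+D_vV_k\,Y=0
\]
has a unique solution $\xi(q,v)\perp\cN_k(q,v)$. This solution is smooth, since $D_qV_k$ has constant rank. Lemma \ref{beams} applies to $X=(\xi,Y)$. At $x_0$ we have $Y=z$, so $\ip{\xi}{z}\le0$ by Lemma \ref{standard}(ii), and
\[
\ip{z}{\xi+\tau Y}\le\tau\|z\|^2<0.
\]
Thus $X$ is transversal to $H$ at $x_0$.

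\medskip

\emph{Step 2. After shrinking, $\dim\cN_{k+1}$ is constant on $U$.}

Among the points of $H\cap U$ where $X$ is transversal to $H$, choose one where $\dim\cN_{k+1}$ is least. The dimension of a kernel is upper semicontinuous, so $\dim\cN_{k+1}$ is constant on a small neighborhood $W$ of this point in $H$. Replace $U$ by the open set swept out by short integral curves of $X$ through $W$. By Step 1 the dimension is constant on this set.

\medskip

\emph{Step 3. On the new set $U$, either $(\mathrm{I}_{k+1})$ or $(\mathrm{II}_{k+1})$ holds.}

If Step 1 used $(\mathrm{II}_k)$, then $(\mathrm{II}_{k+1})$ follows from $\cN_{k+1}\subset\cN_k$. Suppose that it used $(\mathrm{I}_k)$, and that $(\mathrm{I}_{k+1})$ fails. Then every field $X_{k+1,w'}$ is tangent to $H\cap U$. For $(q,v)\in H\cap U$ and $w'\in\cN_{k+1}(q,v)$, its integral curve $(q+sw',v)$ therefore stays in $H$ for small $|s|$. Lemma \ref{geometry}(ii) gives
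\[
\cN_{k+1}(q,v)\subset A_H+\BR v\qquad\text{on }H\cap U.
\]
Every point of $U$ is joined to $W$ by an integral curve of $X=X_{k,w}$, on which both $v$ and the subspace $\cN_{k+1}$ are constant. So the inclusion holds on all of $U$. This is $(\mathrm{II}_{k+1})$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{standard}(iii), $J$ is the zero set of an analytic function $f$ on $U_0$, namely the sum of the squares of the minors of order $d-1$ of $D_qV_n$. As $U_0$ is connected and $J\ne U_0$, the set $J$ has empty interior. The constant dimension in Proposition \ref{constant} is therefore $1$, and $f\ne0$ on a dense subset of every singular sheet $H$. Since $f|_H$ is analytic, $J\cap H$ has measure zero in $H$. Countably many sheets cover $K$, which proves the first assertion. The second follows because a codimension-one submanifold is not all of $U_0$, and each of its nonempty open pieces has positive $(2d-2)$-dimensional measure.
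\end{proof}

\begin{rem}
The second field of Step 1 is easy to see in the three-ball sequence $(1,2)$, $(1,3)$, $(2,3)$ examined in \S2 of \cite{Sim(2013)}, where non-sufficiency is a condition on $V_1$ and $V_2$ alone. Let $H$ describe a past tangency of the balls $1$ and $2$. Then $\cN_2\subset\cN_1=A_H+\BR v$, so no neutral translation crosses $H$. The field $X$ for $k=2$ turns the initial relative velocity of these two balls, and shifts the positions so that $V_1$ and $V_2$ stay the same. It preserves $J$ and crosses $H$.
\end{rem}

\section{The Boltzmann--Sinai Ergodic Hypothesis}\label{conclusion}

For completeness we recall how the Theorem yields ergodicity. The deduction is that of \S4 of \cite{Sim(2013)}, and we keep its setting of identical balls with a connected interior of the configuration space. It rests on the following published results, none of which was used above.

\begin{enumerate}
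\item[$(1)$] If the systems with fewer than $N$ balls are completely hyperbolic and Bernoulli, then in the $N$-ball system the forward orbit of almost every $y\in\mathcal{SR}_0^+$ is non-singular and contains infinitely many consecutive blocks of collisions, each connecting all the balls (Theorem 6.1 of \cite{Sim(1992)-I}).
\item[$(2)$] If a non-singular segment $S^{[0,T]}x$ contains sufficiently many such blocks, then $S^{[0,T]}x'$ is sufficient for almost every $x'$ near $x$ (Corollary 3.26 of \cite{Sim(2002)}).
\item[$(3)$] If the Ansatz holds for the systems with at most $N$ balls, then the $N$-ball system is completely hyperbolic and ergodic (the Theorem of \cite{Sim(2009)}, in its inductive form). It is then Bernoulli \cite{C-H(1996)}, \cite{O-W(1998)}.
\end{enumerate}

The Ansatz and the conclusion of (3) are proved together by induction on $N$, starting from the case $N=2$ of \cite{S-Ch(1987)}. Let $B$ be the set of points $y$ as in (1) whose forward orbit is not sufficient. Let $\tilde B$ be the union of the open free flights issuing from $B$. By (2), every point of $\tilde B$ lies in a ball $U_0$ that satisfies (a), (b) and $J\ne U_0$ for some $T$. For such a ball $\tilde B\cap U_0\subset J\cap K$. Countably many of these balls cover $\tilde B$, so $\tilde B$ has zero $(2d-2)$-dimensional measure by Theorem \ref{main}. By Fubini's theorem $B$ is a null set in $\mathcal{SR}_0^+$. This is the Ansatz for $N$ balls, and (3) completes the induction.

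\end{document}
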